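# Stability of self-similar geometric flows from one energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Yip proved that small self-similar solutions of the mean curvature, surface diffusion and Willmore flows of entire graphs are stable under bounded perturbations with small Lipschitz norm. Their convergence is local in $C^k$, and global in $C^1$ if the gradient of the perturbation decays. We derive both theorems, for all three flows at once, from one weighted $L^2$ inequality proved by integration by parts. The argument gives global convergence in every $C^k$, with an almost optimal rate and no decay assumption.

## 1. Introduction

### Setting

For $u:\mathbb R^n\times[0,\infty)\to\mathbb R$ put
$$\omega=\sqrt{1+|\nabla u|^2},\qquad P=I-\omega^{-2}\,\nabla u\otimes\nabla u,\qquad \mathcal H=\operatorname{div}(\nabla u/\omega).$$
The graphical mean curvature, surface diffusion and Willmore flows are
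$$u_t=\omega\mathcal H,\qquad u_t=-\operatorname{div}(\omega P\nabla\mathcal H),\qquad u_t=-\omega\operatorname{div}\Big[\tfrac1\omega\big(P\nabla(\omega\mathcal H)-\tfrac12\mathcal H^2\nabla u\big)\Big].$$
Let $m=1$ for the first flow and $m=2$ for the other two. Put $\alpha=2m$, $A=(-\Delta)^m$ and $Ju=(\partial_x^\gamma u)_{1\le|\gamma|\le\alpha}$. Once the differentiations are carried out, each flow reads
$$u_t+Au=F(Ju),\tag{1}$$
where the function $F=F(q)$ satisfies
$$F\in C^\infty,\qquad F(0)=0,\qquad DF(0)=0,\qquad F\big((\lambda^{|\gamma|-1}q_\gamma)_\gamma\big)=\lambda^{\alpha-1}F(q)\quad(\lambda>0).\tag{2}$$
Indeed, each flow linearizes at $u=0$ to $u_t+Au=0$, and each is invariant under the scaling
$$u_\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^\alpha t).$$
We use nothing about $F$ except (2).

The stability theorem concerns the following solutions.

**Theorem A** (Koch–Lamm [KL, Theorems 3.1, 3.4, 5.1]). *There are positive constants $\varepsilon_0,B_1,B_2,\dots$ with the following property. If $\|\nabla u_0\|_\infty\le\varepsilon\le\varepsilon_0$, then (1) has a global mild solution with initial value $u_0$. It is continuous for $t\ge0$, is a smooth classical solution for $t>0$, and satisfies*
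$$\|\nabla^k u(\cdot,t)\|_\infty\le B_k\,\varepsilon\,t^{(1-k)/\alpha}\qquad(k\ge1,\ t>0).\tag{3}$$

Call $u$ an **$\varepsilon$-solution** if it is continuous for $t\ge0$, smooth for $t>0$, and satisfies (1) and (3). This class is invariant under $u\mapsto u_\lambda$ and under translations in $x$.

### Known results

Let $v_0$ be positively homogeneous of degree one with small Lipschitz norm. Its solution is self-similar [KL]: $v(x,t)=t^{1/\alpha}\Psi(t^{-1/\alpha}x)$, where $\Psi=v(\cdot,1)$.

**Theorem B** (Du–Yip [DY, Theorems 2.1 and 2.3]). *There is $\varepsilon>0$ with the following property. Let $p$ be bounded, and let $u$ be the global mild solution with initial value $v_0+p$.*

*(a) If $\|\nabla v_0\|_\infty,\|\nabla p\|_\infty<\varepsilon$, then $t^{-1/\alpha}u(t^{1/\alpha}\cdot,t)\to\Psi$ in $C^k_{\rm loc}(\mathbb R^n)$ as $t\to\infty$, for every $k$.*

*(b) If $\|\nabla v_0\|_\infty+\|(1+|x|^\beta)\nabla p\|_\infty<\varepsilon$, where $\beta>0$ is fixed, then the convergence holds in $C^1(\mathbb R^n)$.*

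As in [DY], whose proof starts by applying (3) to $u$ and $v$, the solution meant here is the Koch–Lamm solution.

The proof of (a) in [DY] follows the compactness method of [GGS, AG]. The nonlinearities of the fourth order flows are put in divergence form, and the Duhamel integrals are estimated with kernel bounds. A limit of the rescaled solutions is then extracted. It is identified using the Koch–Lamm contraction estimate, which rests on parabolic Calderón–Zygmund theory. Part (b) requires spatially weighted versions of the linear and nonlinear estimates, which occupy a further section and two appendices.

Later work treats related equations. Giga, Gösswein and Katayama [GGK] study exponential surface diffusion. Giga and Katayama [GK] study surface diffusion in a half space. They deduce local convergence, for asymptotically homogeneous data, from an existence and uniqueness theorem in scaled Hölder spaces. For uniform convergence on $\mathbb R^n$ they refer to [DY].

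For mean curvature flow alone, the maximum principle gives convergence results without smallness [EH, St, CS]. That tool is unavailable for the other two flows.

### What is new

We prove that the solution depends Hölder continuously on its initial value in the supremum norm. Rescaling makes a bounded perturbation small in this norm, so stability follows at once.

**Theorem 1.** *Let $0<\theta<1$. There are $\varepsilon\in(0,\varepsilon_0]$ and constants $C_k$ such that any two $\varepsilon$-solutions with $\|u(\cdot,0)-v(\cdot,0)\|_\infty\le\delta\le1$ satisfy*
$$\|u(\cdot,1)-v(\cdot,1)\|_{C^k(\mathbb R^n)}\le C_k\,\delta^\theta\qquad\text{for all }k\ge0.$$

**Corollary 2.** *With the same $\theta$ and $\varepsilon$, let $v$ and $u$ be $\varepsilon$-solutions with initial values $v_0$ and $v_0+p$. Suppose $v_0$ is positively homogeneous of degree one and $p$ is bounded. Then $v$ is self-similar with profile $\Psi=v(\cdot,1)$, and*
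$$\big\|t^{-1/\alpha}u(t^{1/\alpha}\cdot,t)-\Psi\big\|_{C^k(\mathbb R^n)}\le C_k\,\|p\|_\infty^\theta\;t^{-\theta/\alpha}\qquad\big(k\ge0,\ t>\|p\|_\infty^\alpha\big).$$

Taking $\theta=\frac12$ and halving $\varepsilon$ gives both parts of Theorem B. The corollary also removes the decay hypothesis from (b), gives a rate, and proves the higher order global convergence suggested in [DY, Remark 2.4]. I have not found these improvements in the literature.

The whole proof is in Sections 2 and 3. It uses integration by parts, Plancherel's theorem, and Sobolev embedding and interpolation. It needs no compactness argument, kernel bounds, singular integrals or divergence structure, and it does not distinguish between the flows.

From [KL] we take only Theorem A, which the statement of Theorem B presupposes and which concerns one solution at a time. We do not use any result that compares two solutions, such as uniqueness, the contraction estimate or analytic dependence on the data. An optional appendix gives a short proof of existence with the bounds (3).

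The ingredients are classical. Lemma 3 is Gårding's inequality after conjugation by an exponential weight, a device used for higher order operators by Davies [Da]. The treatment of $t=0$ follows the idea of Nagumo's uniqueness criterion [Na]. Kotschwar [Ko] used energy estimates for differences of solutions to prove uniqueness for higher order geometric flows.

## 2. The energy inequality

The difference of two $\varepsilon$-solutions can grow at most like a small power of $t$.

**Lemma 3.** *There is $K\ge1$, depending only on $n,m,F$ and the $B_k$, with the following property. Suppose $0<\kappa:=K\varepsilon\le1$. Let $w=u-v$ be the difference of two $\varepsilon$-solutions, and put*
$$\phi(x)=e^{-\sqrt{1+\varepsilon^2|x|^2}},\qquad E(t)=\|\phi\,w(\cdot,t)\|_{L^2(\mathbb R^n)}.$$
*Then $t^{-\kappa}E(t)$ is nonincreasing on $(0,1]$.*

*Proof.* Constants in this proof are independent of $\varepsilon\le1$ and $t$. Locally uniformly in $t>0$, the function $w$ grows at most linearly in $x$, while $w_t$ and all $\nabla^kw$ with $k\ge1$ are bounded. The weight decays exponentially, so we may differentiate under the integral and integrate by parts. Differentiating $t^{-2\kappa}E(t)^2$, we see that the claim is
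$$t\int\phi^2\,w\,w_t\,dx\le\kappa\int\phi^2w^2\,dx\qquad(0<t\le1).\tag{4}$$

*Reduction to $t=1$.* Let $\mu=t^{1/\alpha}\le1$. Then
$$w(\mu x,t)=\mu\,w_\mu(x,1),\qquad t\,w_t(\mu x,t)=\mu\,(\partial_tw_\mu)(x,1),$$
and $u_\mu,v_\mu$ are again $\varepsilon$-solutions. So it suffices to prove (4) at $t=1$ with $\phi$ replaced by $e^{-h}$, where $h(x)=\sqrt{1+\varepsilon^2\mu^2|x|^2}$. Every derivative of positive order of $\sqrt{1+|x|^2}$ is bounded, so
$$|\nabla^jh|\le C_j\,\varepsilon\qquad(j\ge1).\tag{5}$$

*The equation at $t=1$.* Subtracting the equations for $u$ and $v$ gives
$$w_t=-Aw+\sum_{1\le|\gamma|\le2m}c_\gamma\,\partial^\gamma w,\qquad c_\gamma=\int_0^1\frac{\partial F}{\partial q_\gamma}\big(sJu+(1-s)Jv\big)\,ds.$$
By (3), $Ju$ and $Jv$ have $C^m$ norms at most $C\varepsilon$. Since $DF(0)=0$, the chain rule gives $\|c_\gamma\|_{C^m}\le C\varepsilon$.

Put $z=e^{-h}w(\cdot,1)$. Then $e^{-h}\partial^\gamma w=(\partial+\nabla h)^\gamma z$. This equals $\partial^\gamma z$ plus lower order terms, each of which has a derivative of $h$ as a factor. Hence, by (5),
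$$e^{-h}w_t=-Az+\sum_{|\gamma|\le2m}b_\gamma\,\partial^\gamma z,\qquad\|b_\gamma\|_{C^m}\le C\varepsilon.\tag{6}$$

*Integration by parts.* Write $\gamma=\gamma'+\gamma''$ with $|\gamma'|,|\gamma''|\le m$. Then
$$\Big|\int z\,b_\gamma\,\partial^\gamma z\Big|=\Big|\int\partial^{\gamma'}(b_\gamma z)\,\partial^{\gamma''}z\Big|\le C\varepsilon\|z\|_{H^m}^2.$$
By Plancherel's theorem,
$$D:=\int z\,Az=\int|\xi|^{2m}|\hat z|^2\ge0,\qquad\|z\|_{H^m}^2\le C\big(D+\|z\|_{L^2}^2\big).$$
Multiply (6) by $z$ and integrate. For a suitable $K\ge1$ we get
$$\int e^{-2h}\,w\,w_t\le-D+K\varepsilon\big(D+\|z\|_{L^2}^2\big).$$
If $\kappa=K\varepsilon\le1$, the right side is at most $\kappa\|z\|_{L^2}^2=\kappa\int e^{-2h}w^2$. ∎

## 3. Proof of stability

**Proof of Theorem 1.** Fix $\varepsilon\in(0,\varepsilon_0]$ so small that $\kappa=K\varepsilon$ satisfies $1-\alpha\kappa>\theta$. From now on constants may depend on $\varepsilon$ and $\theta$, but not on $u$, $v$ or $\delta$. We may assume $\delta>0$, since the case $\delta=0$ follows by letting $\delta\downarrow0$.

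*Short times.* By (1) and (3), every $\varepsilon$-solution satisfies $|u_t(\cdot,1)|\le C$. Applying this to $u_\lambda$ with $\lambda=t^{1/\alpha}$ gives $|u_t(\cdot,t)|\le Ct^{1/\alpha-1}$. The same holds for $v$. Integrating in time, we find that $w=u-v$ satisfies
$$|w(x,t)|\le|w(x,0)|+Ct^{1/\alpha}.\tag{7}$$
In particular $|w(\cdot,\delta^\alpha)|\le C\delta$, so $E(\delta^\alpha)\le C\delta$.

*From time $\delta^\alpha$ to time $1$.* Put $z=\phi\,w(\cdot,1)$. Lemma 3 gives
$$\|z\|_{L^2}=E(1)\le\delta^{-\alpha\kappa}E(\delta^\alpha)\le C\delta^{1-\alpha\kappa}.$$

*Derivatives.* By (3) and (7), $w(\cdot,1)$ and each of its derivatives are bounded by constants. Since $\phi$ is a Schwartz function, $\|z\|_{H^s}\le C_s$ for every $s$. Given $k$, fix $r>k+n/2$, and choose $s>r$ so large that $(1-\alpha\kappa)(1-r/s)\ge\theta$. Sobolev embedding and Hölder's inequality on the Fourier side give
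$$\|z\|_{C^k}\le C\|z\|_{H^r}\le C\|z\|_{L^2}^{1-r/s}\|z\|_{H^s}^{r/s}\le C_k\,\delta^\theta.$$
Since $w(\cdot,1)=z/\phi$, it follows that $|\nabla^jw(0,1)|\le C_k\delta^\theta$ for $0\le j\le k$. The hypotheses are invariant under translation in $x$, so the same bound holds at every point $(x,1)$. ∎

**Proof of Corollary 2.** The $\varepsilon$-solutions $v_\lambda$ and $v$ have the same initial value. Theorem 1 with $\delta=0$ gives $v_\lambda(\cdot,1)=\Psi$ for all $\lambda>0$, so $v$ is self-similar.

The $\varepsilon$-solution $u_\lambda$ has initial value $v_0+\lambda^{-1}p(\lambda\,\cdot)$. Apply Theorem 1 to $u_\lambda$ and $v$, with $\lambda=t^{1/\alpha}$ and $\delta=\|p\|_\infty/\lambda$. Since $u_\lambda(\cdot,1)=t^{-1/\alpha}u(t^{1/\alpha}\cdot,t)$, this is the asserted estimate. ∎

This completes the proof of Theorem B.

## 4. Remarks

**The rate.** If $p$ is a nonzero constant, then $u=v+p$ and the error in Corollary 2 is exactly $|p|\,t^{-1/\alpha}$. So no rate better than $t^{-1/\alpha}$ is possible. We do not claim the endpoint $\theta=1$.

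**Sublinear perturbations.** Local convergence needs only $p(x)=o(|x|)$ as $|x|\to\infty$. In that case $p_\lambda=\lambda^{-1}p(\lambda\,\cdot)$ tends to $0$ pointwise and is bounded by $C(1+|x|)$ for $\lambda\ge1$. Hence $\|\phi p_\lambda\|_{L^2}\to0$. Lemma 3 and (7) give
$$\|\phi\,(u_\lambda(\cdot,1)-\Psi)\|_{L^2}\le t^{-\kappa}\big(\|\phi p_\lambda\|_{L^2}+Ct^{1/\alpha}\big)\qquad(0<t\le1).$$
Letting $\lambda\to\infty$ and then $t\to0$ shows that the left side tends to zero. The interpolation in Section 3 then gives convergence in $C^k_{\rm loc}$.

**Higher order flows.** Sections 2 and 3 and the appendix apply to every $m\ge1$ and every $F$ satisfying (2). For such equations they prove the existence and stability statements anticipated for polyharmonic flows in [DY, Section 5].

## Appendix. Existence with the bounds (3)

A reader who accepts Theorem A from [KL] can skip this appendix. The method, iteration in time-weighted Hölder norms, is not new; see [HZ, CHN, GGK].

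**Linear estimate.** The operator $S_t=e^{-tA}$ is convolution with $t^{-n/\alpha}G(t^{-1/\alpha}x)$, where $G$ is a Schwartz function. Let
$$\|g\|_*=\|g\|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^{1/2}},$$
which is an algebra norm. For $j\ge1$ we have $\int\nabla^jG=0$, and so
$$\|\nabla^jS_tg\|_\infty\le C_j\,t^{-j/\alpha}\min\big\{\|g\|_\infty,\ t^{1/(2\alpha)}\|g\|_*,\ t^{1/\alpha}\|\nabla g\|_\infty\big\}.\tag{8}$$
For a multi-index $\nu$ with $|\nu|=k$ and for $0<\tau<1$, it follows that
$$\Big\|\partial^\nu J\!\int_0^1S_{1-s}f(s)\,ds\Big\|_*\le C_{k,\tau}\int_0^\tau\|f(s)\|_\infty\,ds+C\sup_{\tau\le s\le1}\|\partial^\nu f(s)\|_*,\tag{9}$$
with $C$ independent of $k$ and $\tau$.

To see this, use the first bound in (8) on $(0,\tau)$. On $(\tau,1)$, put $\partial^\nu$ on $f$ and use the second bound, which is integrable in time for $j\le\alpha$. This controls everything except the Hölder seminorms of the components of $J$ of order $\alpha$. By (8) with $j=\alpha$ and $j=\alpha+1$, their increments over a distance $d$ are at most $C\sup\|\partial^\nu f\|_*$ times
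$$\int_0^\infty\min\big\{t^{\frac1{2\alpha}-1},\ d\,t^{-\frac1{2\alpha}-1}\big\}\,dt=4\alpha\,d^{1/2}.$$
This proves (9).

**Nonlinear estimates.** Let $\|\nabla u_0\|_\infty\le\varepsilon\le1$, and define
$$Tu(t)=S_tu_0+\int_0^tS_{t-s}F(Ju(s))\,ds,\qquad M_k(u)=\sup_{\lambda>0}\,\max_{|\nu|=k}\|\partial^\nu Ju_\lambda(\cdot,1)\|_*.$$
By (2),
$$(Tu)_\lambda(\cdot,1)=S_1\big[\lambda^{-1}u_0(\lambda\,\cdot)\big]+\int_0^1S_{1-s}f(s)\,ds,$$
where
$$f(x,s)=\sigma^{1-\alpha}F(Ju_{\lambda\sigma})(x/\sigma,1),\qquad\sigma=s^{1/\alpha}.$$
The first term contributes at most $C_k\varepsilon$ to $M_k(Tu)$, by the third bound in (8). To the second term we apply (9) with $\tau=2^{-1/(k+1)}$. The factor $\sigma^{1-\alpha}=s^{1/\alpha-1}$ is integrable on $(0,\tau)$. On $[\tau,1]$, the rescaling increases the norm $\|\partial^\nu\cdot\|_*$ by a factor of at most $\sigma^{1/2-\alpha-k}\le2$.

If $\|g\|_*,\|\tilde g\|_*\le\rho\le1$, then (2) gives
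$$\|DF(g)\|_*\le C\rho,\qquad\|F(g)-F(\tilde g)\|_*\le C\rho\|g-\tilde g\|_*.$$
Hence there is $\Lambda\ge1$ such that $M_0(u),M_0(v)\le\rho\le1$ implies
$$M_0(Tu)\le\Lambda(\varepsilon+\rho^2),\qquad M_0(Tu-Tv)\le\Lambda\rho\,M_0(u-v).\tag{10}$$

For $|\nu|=k\ge1$, the difference $\partial^\nu[F(g)]-DF(g)\partial^\nu g$ is a finite sum. Each of its terms is a derivative of $F$ at $g$, multiplied by at least two derivatives of $g$ of orders between $1$ and $k-1$. So if also $M_i(u)\le L_i\varepsilon$ for $i<k$, then
$$M_k(Tu)\le\Lambda\rho\,M_k(u)+\tfrac12L_k\varepsilon,\tag{11}$$
with a constant $L_k$ determined by $k$ and $L_0,\dots,L_{k-1}$. We can take $\Lambda$ independent of $k$, because the last constant in (9) is.

**Iteration.** Put $\varepsilon_0=1/(4\Lambda^2)$ and $L_0=2\Lambda$. For $\varepsilon\le\varepsilon_0$ take $\rho=L_0\varepsilon$, so that $\Lambda\rho\le\frac12$. Let $u^0=0$ and $u^{j+1}=Tu^j$. By (10),
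$$M_0(u^j)\le\rho,\qquad M_0(u^{j+1}-u^j)\le2^{-j}\rho.$$
By (11), with induction on $k$ and then on $j$, we have $M_k(u^j)\le L_k\varepsilon$ for all $j$ and $k$.

The formula for $T$ also gives $\|(u^{j+1}-u^j)(t)\|_\infty\le C2^{-j}t^{1/\alpha}$ for $j\ge1$. Thus $u^j$ converges, uniformly on bounded time intervals, to a continuous function $u$ with $u(\cdot,0)=u_0$. By interpolation, all spatial derivatives converge uniformly for $t$ in compact subsets of $(0,\infty)$. Therefore $u=Tu$ and $M_k(u)\le L_k\varepsilon$, which gives (3).

Passing to the limit in $\partial_tu^{j+1}+Au^{j+1}=F(Ju^j)$ gives (1). Smoothness in $t$ then follows from (1). ∎
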